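\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\NN{\mathcal{N}}
\newcommand\KK{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\CC{\mathcal{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\UU{\mathcal{U}}
\newcommand\g{\mathfrak{g}}
\newcommand\rd{\mathrm{d}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
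\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{The dimension of a parabolic noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative converse to Connes' character formula for polycyclic groups and, more generally, for amenable groups with finite classifying space and finite Assouad--Nagata dimension. The optimal summability of a Breuer--Fredholm module with a given character is the polynomial growth degree of that cohomology class. For a nilpotent group and $p>1$, a class is $p$-summable exactly when $p$ exceeds its weight, so the orders in the Rumin complex are seen by index theory. For ordinary Fredholm modules, we show that all $K$-homology classes of an orientable polycyclic group are $p$-summable over the group algebra exactly when the group has polynomial growth of degree less than $p$. Individual classes are subject to a further, arithmetic, obstruction: the Heisenberg group over a number field of degree $d\geq 3$ has a class of weight three which requires $p\geq d$.
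\end{abstract}

\maketitle

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents}

\section{Introduction}

A finitely summable Fredholm module has both an index map and a dimension, the latter being its degree of summability \cite{ConnesNCDG}. The index map depends only on the $K$-homology class, while the dimension depends on the cycle. In this paper we ask how small the dimension can be made when the class is kept fixed. For the fundamental class of a sphere the answer is the topological dimension, as shown by Douglas--Voiculescu \cite{DV} in odd dimensions. We study the question for group algebras, where different directions may scale in different ways and the topological dimension is no longer the right answer. \medskip

Our motivation comes from the parabolic noncommutative geometry of Fries--Goffeng--Masters \cite{FGM}. They construct anisotropic cycles from Rockland complexes, from the dual Dirac element of a nilpotent group, and from Kasparov products for parabolic dynamical systems. To assemble such a cycle into a Fredholm module one raises the directional Dirac operators to different powers, and the summability then exceeds the dimension of the underlying manifold. The construction leaves open whether this excess belongs to the cycle or to its class. If it belongs to the class, then anisotropy is an invariant of index theory and one would like to compute it.

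Most of what is known about such questions concerns existence. Deeley--Goffeng--Lorenzo \cite{DGL} have recently shown that every $K$-homology class for a finitely generated nilpotent group, and for its actions on finite complexes, has a finitely summable unbounded representative. They ask whether finitely summable bounded cycles can be constructed beyond polynomial growth. Connes' obstruction \cite{ConnesMetric} does not decide this, since it concerns unbounded cycles. Indeed, finitely summable bounded cycles abound for hyperbolic groups \cite{EN} and for Cuntz--Krieger algebras \cite{GM}. Puschnigg's obstruction \cite{Puschnigg} does concern bounded cycles, but it rests on higher rank rigidity and says nothing about amenable groups. \medskip

We work with Fredholm modules over the group algebra $\C\Gamma$, and with their analogues in semifinite von Neumann algebras, the Breuer--Fredholm modules \cite{CP}. A module of either kind has a character in $H^*(\Gamma;\R)$, the Chern character of its index bundle over $B\Gamma$. For an ordinary module over an amenable group, the character determines the $K$-homology class up to torsion. The \emph{growth degree} $\gr(x)\in[0,\infty]$ of a cohomology class $x$ is the infimum of those $q\geq0$ for which $x$ is represented by a homogeneous cocycle $c$ with
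\[ |c(\gamma_0,\ldots,\gamma_k)|\leq C\,(1+\diam\{\gamma_0,\ldots,\gamma_k\})^q . \]
Our main result identifies the two notions of dimension.

\begin{thmi}
\label{main1}
Let $\Gamma$ be a group with a finite classifying space, let $x\in H^*(\Gamma;\R)$ be an even or an odd class, and let $p\geq 1$.
\begin{enumerate}
\item If $x$ is the character of a $p$-summable Breuer--Fredholm module over $\C\Gamma$, then $\gr(x)\leq p$.
\item If $\Gamma$ is amenable and of finite Assouad--Nagata dimension, and $\gr(x)<p$, then $x$ is the character of a $p$-summable Breuer--Fredholm module over $\C\Gamma$.
\end{enumerate}
\end{thmi}

Theorem \ref{main1} is proved in Section \ref{sec:main}. By \cite{AJ,HP}, both parts apply to all torsion-free virtually polycyclic groups. The substance is in the second part, which builds an operator from a cocycle with no Dirac operator to start from. Related converses to the character formula, in terms of positivity, go back to Connes--Cuntz \cite{CC}.

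For a lattice in a nilpotent Lie group $G$ we have $H^*(\Gamma;\R)=H^*(\g)$. The lower central series assigns a weight to each invariant form, and $\wt(x)$ denotes the least weight of a form representing $x$. Here we can also decide the endpoint.

\begin{thmi}
\label{main2}
Let $\Gamma$ be a finitely generated, torsion-free, nilpotent group and let $p>1$. An even or odd class $x\in H^*(\Gamma;\R)$ is the character of a $p$-summable Breuer--Fredholm module over $\C\Gamma$ if and only if $p>\wt(x)$.
\end{thmi}

The proof is in Section \ref{sec:nilpotent}; the group need not be graded. When $G$ is Carnot with pure cohomology, the critical exponent in degree $k$ is the sum of the orders of the first $k$ Rumin differentials; see Example \ref{ex:rumin}. \medskip

We next turn to ordinary Fredholm modules. A torsion-free virtually polycyclic group of Hirsch length $n$ is called \emph{orientable} if $H^n(\Gamma;\R)\neq0$.

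\begin{thmi}
\label{main3}
Let $\Gamma$ be an infinite, torsion-free, orientable, virtually polycyclic group of Hirsch length $n$, and let $p>1$. The following are equivalent:
\begin{enumerate}
\item every class in $K^*(C^*(\Gamma))$ is represented by a Fredholm module which is $p$-summable over $\C\Gamma$;
\item some $p$-summable Breuer--Fredholm module over $\C\Gamma$ has a character which is nonzero in degree $n$; and
\item $\Gamma$ has polynomial growth of degree $Q<p$.
\end{enumerate}
\end{thmi}

This is proved in Section \ref{sec:polycyclic}. It shows that the dual Dirac class distinguishes elliptic, parabolic and hyperbolic behaviour. Its dimension is $n$ if $\Gamma$ is virtually abelian, is $Q>n$ for the other virtually nilpotent groups, and is infinite in the remaining cases. In particular, as long as the smooth subalgebra contains $\C\Gamma$, the finite summability theorem of \cite{DGL} fails for every orientable polycyclic group of exponential growth, even for bounded cycles.

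One might now expect Theorem \ref{main2} to hold for ordinary modules, at least for multiples of rational classes. This is false by an arbitrarily large margin.

\begin{thmi}
\label{main4}
Let $\Gamma$ be the Heisenberg group over the ring of integers of a number field of degree $d\geq3$. There is a rational class $\omega\in H^2(\Gamma;\R)$ of weight $3$ such that any ordinary $p$-summable Fredholm module over $\C\Gamma$ whose character is a nonzero multiple of $\omega$ has $p\geq d$.
\end{thmi}

Thus the semifinite setting is needed in Theorems \ref{main1} and \ref{main2}. The obstruction, found in Section \ref{sec:arithmetic}, is Diophantine and distinguishes lattices in the same Lie group. We do not determine the optimal exponent of every individual class among ordinary modules, and we make no claims about dense subalgebras not containing $\C\Gamma$. \medskip

Several ideas in the proofs are borrowed. The passage between cocycles and slowly varying bundles is in the spirit of Connes--Gromov--Moscovici \cite{CGM}. We use a II$_1$ factor to obtain real coefficients, as Antonini--Azzali--Skandalis do \cite{AAS}, and Theorem \ref{thm:chern} is a variant of Engel's uniform Chern isomorphism \cite{Engel}. Paschke duality and Eilenberg swindles along nerves of coarser and coarser covers are familiar from coarse index theory \cite{HR,Wright}, and sums over scales are used for filling problems by Young \cite{Young}. What is new in our swindle is that the class is divided at each scale. This keeps the bundles uniformly Lipschitz, at the cost of a multiplicity which matches the growth of the cocycle. The scaling of forms by their weights is classical \cite{Gromov,Rumin}; for its relation to the growth of cocycles see also \cite{Burago,GHR}.

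\section{Preliminaries}

Throughout, $\Gamma$ is an infinite group with a finite simplicial classifying space $B\Gamma$. We write $|\cdot|$ for a word length and $E$ for the universal cover of $B\Gamma$, with its path metric. For $i\in\{0,1\}$ we put $H^{[i]}=\bigoplus_{k\equiv i\,(2)}H^k$. The letter $C$ denotes constants which may change from line to line.

Let $\Delta\Gamma$ be the full simplex with vertex set $\Gamma$. By a \emph{cocycle} on $\Gamma$ we mean a $\Gamma$-invariant real simplicial cocycle $c$ on $\Delta\Gamma$, possibly with components in finitely many degrees. We write $M_c(R)$ for the supremum of $|c|$ over the simplices of diameter at most $R$.

\subsection{Breuer--Fredholm modules}

Let $\NN$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. We write $\KK$ for the closed ideal generated by the projections of finite trace, and $\LL^p$ for the ideal of those $T\in\NN$ with $\|T\|_p^p=\tau(|T|^p)<\infty$.

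\begin{definition}
An odd \emph{Breuer--Fredholm module} over $\C\Gamma$ consists of such a pair $(\NN,\tau)$, a unitary representation $\pi:\Gamma\to\NN$, and a self-adjoint $F\in\NN$ such that $F^2-1$ and all $[F,\pi(\gamma)]$ lie in $\KK$. An even module has in addition a self-adjoint unitary $\varepsilon\in\NN$ which commutes with $\pi$ and anticommutes with $F$. The module is \emph{$p$-summable} if $F^2-1\in\LL^{p/2}$ and all $[F,\pi(\gamma)]$ lie in $\LL^p$. It is \emph{ordinary} if $\NN=\mathbb{B}(\mathcal{H})$ with its usual trace.
\end{definition}

Fix a smooth, odd, nondecreasing function $\chi$ with $\chi(t)=1$ for $t\geq 1/2$. The next lemma shows that only the commutators matter.

\begin{lemma}
\label{lem:normalise}
Let $p\geq1$ and let $T\in\NN$ be self-adjoint with $[T,\pi(\gamma)]\in\LL^p$ for all $\gamma$. If the spectrum of $T$ in $\NN/\KK$ does not meet $[-1/2,1/2]$, then $\chi(T)$ defines a $p$-summable module.
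\end{lemma}

\begin{proof}
The spectral projection of $T$ for $[-1/2,1/2]$ lies in $\KK$, so it has finite trace, and it supports $1-\chi(T)^2$. On the spectrum of $T$, the function $\chi$ agrees with a test function. The commutator condition follows from Fourier inversion and the bound $\|[e^{itT},\pi(\gamma)]\|_p\leq|t|\,\|[T,\pi(\gamma)]\|_p$.
\end{proof}

\subsection{The character}

Let $X$ be a finite-dimensional simplicial complex. Let $\CC^\infty(X;\NN)$ consist of the functions $X\to\LL^1$ which are smooth on each closed simplex for the norm $\|\cdot\|+\|\cdot\|_1$, with each derivative bounded uniformly over the simplices. This algebra is closed under holomorphic functional calculus in its supremum norm closure $\CC(X;\NN)$. We integrate the usual Chern forms, which are multiples of $\tau(e(\rd e)^{2k})$ and $\tau((u^{-1}\rd u)^{2k+1})$, over the simplices. The results are bounded cocycles, and transgression forms give bounded cochains. We obtain a homomorphism
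\[ \ch:K_i(\CC(X;\NN))\to H^{[i]}_\infty(X), \]
where $H^*_\infty$ is the cohomology of bounded real simplicial cochains. It is natural for simplicial maps. When $\NN$ is the hyperfinite II$_1$ factor $\RR$, it is an isomorphism by Theorem \ref{thm:chern}.

Given $\pi:\Gamma\to\NN$, let $\mathfrak{K}$ be the algebra of continuous maps $E\to\KK$ which are equivariant for $\Ad\pi$. The equivariant elements of $\CC^\infty(E;\NN)$ are dense in $\mathfrak K$ and have invariant Chern forms. The same construction therefore gives $\ch:K_i(\mathfrak{K})\to H^{[i]}(\Gamma;\R)$.

For a module $F$ put $F_\gamma=\pi(\gamma)F\pi(\gamma)^*$, and extend affinely to a family $(F_y)_{y\in\Delta\Gamma}$. Put
\begin{equation}
\label{eq:index}
U(F_y)=-\exp(i\pi\chi(F_y)),\qquad f(F_y)=\tfrac12(1-\varepsilon U(F_y)),\qquad f_0=\tfrac12(1-\varepsilon),
\end{equation}
the last two in the even case only. Then $U(F_y)$ is a unitary in $1+\KK$ and $f(F_y)$ is a projection in $f_0+\KK$. We pull these families back along an equivariant simplicial map $E\to\Delta\Gamma$.

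\begin{definition}
The \emph{index class} $\Ind(F)\in K_i(\mathfrak{K})$ is $[U]$ in the odd case and $[f]-[f_0]$ in the even case. The \emph{character} of the module is $\ch(F)=\ch(\Ind(F))$.
\end{definition}

For ordinary modules, $\Ind(F)$ is the usual index bundle in $K^i(B\Gamma)$. If $\Gamma$ is amenable, the map $\Ind:K^i(C^*(\Gamma))\to K^i(B\Gamma)$ is an isomorphism because $\gamma=1$ \cite{HK,Kasparov}. Every rational cohomology class then has a nonzero multiple which is the character of an ordinary module.

\section{Summability and the growth of cocycles}
\label{sec:main}

\subsection{From modules to cocycles}

For a $p$-summable module put
\[ \Lambda(R)=1+\sup_{|\gamma|\leq R}\|F_\gamma-F\|_p . \]
The function $\gamma\mapsto\|F_\gamma-F\|_p$ is subadditive, so $\Lambda(R)=O(R)$. The next proposition therefore implies Theorem \ref{main1}(1).

\begin{prop}
\label{prop:lower}
Let $p\geq1$. The character of a $p$-summable module is represented by a cocycle $c$ with $M_c(R)\leq C\Lambda(R)^p$.
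\end{prop}

\begin{proof}
Let $y$ lie in a simplex of $\Delta\Gamma$ of diameter at most $R$, and let $\gamma$ be one of its vertices. Then $\|F_y-F_\gamma\|_p\leq\Lambda(R)$, whence $\|1-F_y^2\|_p\leq C\Lambda(R)$. By Chebyshev's inequality, the spectral projection of $F_y$ for $[-3/4,3/4]$ has trace at most $C\Lambda(R)^p$. For each $h\in C_c^\infty(-3/4,3/4)$ we conclude that
\[ \|h(F_y)\|_1\leq C\Lambda(R)^p. \]
Moreover $\|\rd h(F_y)\|\leq C$, since the derivative of $F_y$ along any edge has norm at most $2\|F\|$.

Now $U(F_y)=1+h(F_y)$ for such an $h$, and $h=hh_1$ for a second such function $h_1$. By the Leibniz rule, $U-1$ is smooth in trace norm, and
\[ \|U-1\|_1+\|\rd U\|_1\leq C\Lambda(R)^p,\qquad \|\rd U\|\leq C . \]
The same bounds hold for $f-f_0$. In each Chern form we estimate one factor in trace norm and the others in operator norm. The integrals over the simplices of $\Delta\Gamma$ of dimension at most $\dim E$ then form the required cocycle.
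\end{proof}

\subsection{From cocycles to modules}

We first express summability as the vanishing of a $K$-theory class. Fix $p\geq1$ and $\pi:\Gamma\to\NN$. Let
\[ \mathfrak{D}_p=\{T\in\NN:[T,\pi(\gamma)]\in\LL^p\text{ for all }\gamma\in\Gamma\} \]
and let $\mathfrak{D}\supseteq\KK$ be its norm closure. Let $\mathfrak{E}$ be the $C^*$-algebra of continuous equivariant maps $E\to\mathfrak{D}$ which are constant modulo $\KK$.

\begin{lemma}
\label{lem:paschke}
If $z\in K_i(\mathfrak{K})$ maps to zero in $K_i(\mathfrak{E})$, then $z$ is the index class of a $p$-summable module in a matrix algebra over $\NN$.
\end{lemma}

\begin{proof}
Every $T\in\mathfrak{D}$ extends to an affine family $(T_y)\in\mathfrak{E}$, so there is an exact sequence
\[ 0\to\mathfrak{K}\to\mathfrak{E}\to\mathfrak{D}/\KK\to0 . \]
Hence $z$ is in the image of the boundary map. Up to sign, the boundary maps are given by applying \eqref{eq:index} to these affine lifts.

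If $i=1$, then $z$ comes from a projection $P\in M_k(\mathfrak{D}/\KK)$, because the unit has zero boundary. Choose a self-adjoint $T\in M_k(\mathfrak{D}_p)$ whose image is within $1/4$ of $2P-1$. If $i=0$, then $z$ comes from a unitary in $M_k(\mathfrak{D}/\KK)$. Choose $V\in M_k(\mathfrak{D}_p)$ whose image is within $1/4$ of it, and put $T=\left(\begin{smallmatrix}0&V^*\\V&0\end{smallmatrix}\right)$. In both cases $\chi(T)$ determines the same class in $K_{i+1}(\mathfrak{D}/\KK)$, and it is $p$-summable by Lemma \ref{lem:normalise}.
\end{proof}

For the rest of the section, we assume the hypotheses of Theorem \ref{main1}(2). Choose $q<p$ and a cocycle $c$ representing $x\in H^{[i]}(\Gamma;\R)$ with $M_c(R)=O(R^q)$. The space $E$ is quasi-isometric to $\Gamma$. Finite Assouad--Nagata dimension therefore provides constants $n_0$ and $C_0$ such that, for each $r\geq1$, there is an open cover of $E$ with the following properties:
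\begin{itemize}
\item each point lies in at most $n_0$ members;
\item each member has diameter at most $C_0r$; and
\item each closed ball of radius $r$ lies in some member.
\end{itemize}
Choose $L>C_0$, larger than the diameter of the stars in $E$, and so large that there is an integer $m$ with
\begin{equation}
\label{eq:m}
L^q\leq m<L^p .
\end{equation}

Let $\UU_0$ be the cover by open stars of vertices, and for $j\geq1$ let $\UU_j$ be a cover as above with $r=L^j$. Let $X_j$ be the nerve of $\UU_j$, so that $X_0=E$. Let $\varphi_0$ be the identity of $E$. For $j\geq1$ let $\varphi_j:E\to X_j$ be the map with barycentric coordinates proportional to $\dist(\,\cdot\,,E\setminus U)$, $U\in\UU_j$. It is $CL^{-j}$-Lipschitz for the $\ell^1$-metric on barycentric coordinates.

Each $U\in\UU_j$ is contained in some $\iota(U)\in\UU_{j+1}$. This defines a simplicial self-map $\iota$ of the finite-dimensional complex $X=\bigsqcup_{j\geq0}X_j$. The points $\varphi_{j+1}(y)$ and $\iota\varphi_j(y)$ both lie in the simplex spanned by the members of $\UU_{j+1}$ containing $y$. So we have homotopies
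\begin{equation}
\label{eq:homotopy}
(1-t)\varphi_{j+1}+t\,\iota\varphi_j:E\to X_{j+1}
\end{equation}
through $CL^{-j}$-Lipschitz maps.

\begin{lemma}
\label{lem:eigen}
There is a class $\zeta\in K_i(\CC(X;\RR))$ with $m\,\iota^*\zeta=\zeta$ such that $\ch(\zeta)$ restricts on $X_0=E$ to the image of $x$ in $H^{[i]}_\infty(E)$.
\end{lemma}

\begin{proof}
Identify $\Gamma$ with an orbit in $E$. For each member $U$ of each cover choose $\gamma_U\in\Gamma$ at uniformly bounded distance from $U$, and do so equivariantly for $\UU_0$. This defines simplicial maps $X_j\to\Delta\Gamma$. Let $c_j$ be the pullback of $c$ to $X_j$. Then $c_0$ is an invariant cocycle representing $x$, and $\|c_j\|_\infty\leq CL^{jq}\leq Cm^j$.

The prism operator between the maps $U\mapsto\gamma_U$ and $U\mapsto\gamma_{\iota(U)}$ on $X_j$ involves only simplices of diameter $O(L^j)$. Hence
\[ \iota^*c_{j+1}-c_j=\delta b_j\qquad\text{with}\qquad\|b_j\|_\infty\leq Cm^j . \]
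Thus $\mathbf{c}=(m^{-j}c_j)_j$ and $\mathbf{b}=(m^{-j}b_j)_j$ are bounded cochains on $X$ with $m\,\iota^*\mathbf{c}-\mathbf{c}=\delta\mathbf{b}$. By Theorem \ref{thm:chern} there is a class $\zeta$ with $\ch(\zeta)=[\mathbf{c}]$, and injectivity of $\ch$ gives $m\,\iota^*\zeta=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
A left invariant mean on $\Gamma$ and the trace of $\RR$ define a translation invariant tracial state on $\ell^\infty(\Gamma;\RR)$. Let $\mathcal{P}$ be the von Neumann algebra generated in its GNS representation. Put
\[ I=\bigsqcup_{j\geq0}\{1,\ldots,m^j\},\qquad \NN=(\mathcal{P}\rtimes\Gamma)\,\overline{\otimes}\,\mathbb{B}(\ell^2(I)), \]
with the product trace. Let $\pi$ be given by the canonical unitaries of the crossed product. A bounded, uniformly continuous function $a:E\to\RR$ defines a continuous equivariant map $\widehat{a}:E\to\mathcal{P}$ by $\widehat{a}(y)=(a(\gamma^{-1}y))_{\gamma\in\Gamma}$. For $a\in\CC(X;\RR)$ define
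\[ \Phi(a)=\bigoplus_{j\geq0}\widehat{a\circ\varphi_j}\otimes1_{m^j}. \]
If $a\in\CC^\infty(X;\RR)$, then $a$ is Lipschitz, and \eqref{eq:m} gives
\begin{equation}
\label{eq:sum}
\|\Phi(a)(y)-\Phi(a)(y')\|_p^p\leq C\dist(y,y')^p\sum_{j\geq0}m^jL^{-jp}<\infty .
\end{equation}
Taking $y'=\gamma y$ shows that $\Phi(a)(y)\in\mathfrak{D}_p$. So $\Phi(a)\in\mathfrak E$, and by density $\Phi$ is a $*$-homomorphism $\CC(X;\RR)\to\mathfrak{E}$.

Write $\Phi=\Phi_0\oplus\Phi_+$, where $\Phi_0$ is the summand $j=0$. Note that $\Phi_0$ takes values in $\mathfrak{K}$. The estimate \eqref{eq:sum} holds along the homotopies \eqref{eq:homotopy}. As a homomorphism into $\mathfrak{E}$, the map $\Phi_+$ is therefore homotopic to
\[ a\mapsto\bigoplus_{j\geq0}\widehat{\iota^*a\circ\varphi_j}\otimes1_{m^{j+1}} . \]
This is an orthogonal sum of $m$ homomorphisms, each conjugate to $\Phi\circ\iota^*$ by an isometry in $1\otimes\mathbb{B}(\ell^2(I))\subseteq\mathfrak{E}$. With $\zeta$ as in Lemma \ref{lem:eigen}, we obtain in $K_i(\mathfrak{E})$
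\[ \Phi_*\zeta=(\Phi_0)_*\zeta+\Phi_*(m\,\iota^*\zeta)=(\Phi_0)_*\zeta+\Phi_*\zeta . \]
Hence $z=(\Phi_0)_*\zeta\in K_i(\mathfrak{K})$ maps to zero in $K_i(\mathfrak{E})$. By Lemma \ref{lem:paschke}, it is the index class of a $p$-summable module.

It remains to compute $\ch(z)$. The Chern cocycle of a smooth representative of $\zeta|_E$ has the form $c_0+\delta b$ with $b$ bounded. By the definition of the trace on $\mathcal{P}$, the Chern cocycle of its image under $\Phi_0$ is the mean of the $\Gamma$-translates of $c_0+\delta b$. This mean is $c_0+\delta\overline{b}$ with $\overline{b}$ invariant. Thus $\ch(z)=x$.
\end{proof}

\section{Nilpotent groups}
\label{sec:nilpotent}

\subsection{Smoothing cocycles}

Lower bounds on growth will come from the following lemma. For $Y\in\g$ we also write $Y$ for the left invariant vector field, and $Y^r$ for the right invariant one.

\begin{lemma}
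\label{lem:smooth}
Let $\Gamma$ be a lattice in a simply connected solvable Lie group $G$, and let $c$ be a $k$-cocycle on $\Gamma$. Let $\mu$ be a smooth probability density on $G$ supported in the ball of radius $R\geq1$ about the identity. The class of $c$ is represented by a closed form $\Omega$ on $\Gamma\backslash G$ with
\[ |\Omega(Y_1,\ldots,Y_k)|\leq k!\,M_c(CR)\prod_{l=1}^k\|Y_l^r\mu\|_{L^1}\qquad(Y_1,\ldots,Y_k\in\g), \]
where $C$ does not depend on $\mu$ or $R$.
\end{lemma}

\begin{proof}
Let $D$ be a bounded Borel fundamental domain. The functions $\phi_\gamma(g)=\int_{\gamma D}\mu(g^{-1}h)\,\rd h$ form a smooth equivariant partition of unity on $G$. The de Rham representative of $c$ associated with it is
\[ \Omega=\sum_{\gamma_0,\ldots,\gamma_k}c(\gamma_0,\ldots,\gamma_k)\,\phi_{\gamma_0}\,\rd\phi_{\gamma_1}\wedge\cdots\wedge\rd\phi_{\gamma_k}. \]
Only tuples of diameter at most $CR$ contribute, and $\sum_\gamma|Y\phi_\gamma|\leq\|Y^r\mu\|_{L^1}$.
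\end{proof}

\subsection{Growth and weight}
\label{subsec:weights}

Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $G$ of step $s$. We identify $G$ with $\g$ by the exponential map. Choose a decomposition $\g=V_1\oplus\cdots\oplus V_s$ such that $V_j\oplus\cdots\oplus V_s$ is the $j$th term of the lower central series. Choose a basis $(Y_a)$ with $Y_a\in V_{w_a}$, and let $(Y^a)$ be the dual basis. The \emph{weight} of $Y^{a_1}\wedge\cdots\wedge Y^{a_k}$ is $w_{a_1}+\cdots+w_{a_k}$.

Let $W_w\subseteq\wedge^*\g^*$ be the span of the monomials of weight at most $w$. By Nomizu's theorem \cite{Nomizu}, $H^*(\g)=H^*(\Gamma;\R)$, and we define $\wt(x)$ as the least integer $w\geq0$ such that $x$ has a representative in $W_w$. A nonzero class of top degree has weight
\[ Q=\sum_jj\dim V_j, \]
which is the degree of polynomial growth of $\Gamma$ \cite{Guivarch}.

Let $\delta_R$ act by $R^j$ on $V_j$, and let $\rho$ be a positive smooth function on $\g\setminus\{0\}$ with $\rho\circ\delta_R=R\rho$. Then $1+\rho$ is comparable to one plus the distance from the identity \cite{Guivarch}. The maps $\delta_R$ need not be automorphisms. However, by the Baker--Campbell--Hausdorff formula, the rescaled group law
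\begin{equation}
\label{eq:rescaled}
g*_Rh=\delta_R^{-1}(\delta_Rg\cdot\delta_Rh)\quad\text{is polynomial in $g$, $h$ and $1/R$.}
\end{equation}
Estimates for it on bounded sets are thus uniform in $R\geq1$.

\begin{prop}
\label{prop:weight}
Let $x\in H^k(\Gamma;\R)$ and $p>0$.
\begin{enumerate}
\item The class $x$ has a cocycle $c$ with $M_c(R)=O(R^{\wt(x)})$.
\item If $x$ has a cocycle $c$ with $M_c(R)=o(R^p)$, then $\wt(x)<p$.
\end{enumerate}
In particular $\gr(x)=\wt(x)$.
\end{prop}

\begin{proof}
For (1), let $w=\wt(x)$ and let $\omega\in W_w$ represent $x$. Define a simplex with vertices $g_0,\ldots,g_k$ inductively, by joining $g_0$ to each point of the simplex on $g_1,\ldots,g_k$ along a left translate of a one-parameter subgroup. Integrating $\omega$ over these simplices and antisymmetrising gives a cocycle representing $x$.

If $g_0=1$ and the diameter is at most $R$, then $\delta_R^{-1}$ takes the simplex to the corresponding simplex for $*_R$, with vertices in a fixed bounded set. By \eqref{eq:rescaled}, the latter is parametrised on the unit cube by a polynomial of bounded degree and bounded coefficients. The form $R^{-w}\delta_R^*\omega$ is left invariant for $*_R$ and bounded at the origin. So the integral is $O(R^w)$.

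For (2), fix a smooth compactly supported probability density $\mu$ and put $\mu_R=R^{-Q}\mu\circ\delta_R^{-1}$. The map $\delta_R^{-1}$ takes $R^{w_a}Y_a^r$ to the right invariant field of $Y_a$ for $*_R$. Hence $\|Y_a^r\mu_R\|_{L^1}\leq CR^{-w_a}$. Let $\Omega_R$ be the form given by Lemma \ref{lem:smooth}. Its coefficients on monomials of weight $w$ are $o(R^{p-w})$.

Averaging coefficients over $\Gamma\backslash G$ is a chain map onto $\wedge^*\g^*$ which fixes left invariant forms. By Nomizu's theorem, the average $\overline{\Omega}_R$ still represents $x$. Its coefficients of weight at least $p$ tend to zero. So $x$ lies in the closure of the subspace $\sum_{w<p}W_w+\rd(\wedge^*\g^*)$, taken modulo exact forms. This subspace is finite-dimensional and therefore closed.
\end{proof}

To exclude the endpoint we need to improve the linear bound on $\Lambda$. The argument is a standard use of the mean ergodic theorem; compare \cite{BN}.

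\begin{lemma}
\label{lem:sublinear}
If $\Gamma$ is nilpotent and $p>1$, every $p$-summable module satisfies $\Lambda(R)=o(R)$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ we have
\[ \frac1n(F_{g^n}-F)=\frac1n\sum_{l=0}^{n-1}\Ad\pi(g)^l(F_g-F). \]
The right side converges in the reflexive space $L^p(\NN,\tau)$. The left side tends to zero in operator norm, so the limit is zero. Thus $\|F_{g^n}-F\|_p=o(|n|)$.

By subadditivity, it now suffices to write each $\gamma$ with $|\gamma|\leq R$ as a product of boundedly many powers $g^n$ of generators, with $n=O(R)$. This is done by induction on the step $s$. Modulo the last term $\Gamma_s$ of the lower central series, it is the induction hypothesis. The remainder is an element of $\Gamma_s$ of length $O(R)$, so it is a product of boundedly many powers of $s$-fold commutators of generators, with exponents $O(R^s)$. Expand these exponents in base $\lceil R\rceil$ and use $[g_1,\ldots,g_s]^{n_1\cdots n_s}=[g_1^{n_1},\ldots,g_s^{n_s}]$.
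\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $p>\wt(x)$, apply Proposition \ref{prop:weight}(1) and Theorem \ref{main1}(2). Conversely, Proposition \ref{prop:lower} and Lemma \ref{lem:sublinear} give the character of a $p$-summable module a cocycle of growth $o(R^p)$. Its weight is less than $p$ by Proposition \ref{prop:weight}(2).
\end{proof}

\begin{example}
\label{ex:rumin}
Suppose that $G$ is Carnot and that each $H^k(\g)$ is concentrated in one weight. The order $m_k$ of the Rumin differential in degree $k$ is the difference between the weights in degrees $k+1$ and $k$ \cite{Rumin}. For $p>1$, a nonzero class of degree $k$ is therefore $p$-summable exactly when
\[ p>m_0+\cdots+m_{k-1}. \]
For the Heisenberg group of dimension $2n+1$, the critical exponents in positive degrees are $1,\ldots,n,n+2,\ldots,2n+2$. The missing value $n+1$ records the second order differential. For the group modelling a generic rank two distribution in dimension five, the orders are $(1,3,2,3,1)$ and the exponents are $1,4,6,9,10$.
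\end{example}

\section{Ordinary Fredholm modules over polycyclic groups}
\label{sec:polycyclic}

\subsection{Polynomial growth}

Like \cite{DGL}, we take the Kasparov product of the dual Dirac element with a twisted Dirac operator. We form the product in the bounded picture, where the Dirac operator adds nothing to the summability.

\begin{prop}
\label{prop:upper}
Let $\Gamma$ be torsion-free and virtually nilpotent, with growth degree $Q$. Every class in $K^*(C^*(\Gamma))$ has an ordinary representative which is $p$-summable over $\C\Gamma$ for all $p>Q$.
\end{prop}

\begin{proof}
If $Q=1$, then $\Gamma=\Z$ and every class has a representative with finite rank commutators. Assume $Q\geq2$. The group $\Gamma$ is a lattice in $G\rtimes H$, with $G$ simply connected nilpotent and $H$ a finite group of automorphisms, and it acts freely on $G$ \cite{Dekimpe}. Choose the spaces $V_j$, the gauge $\rho$, and an inner product making the $V_j$ orthogonal, all $H$-invariant.

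Let $v:G\to\g$ be smooth and $H$-equivariant with $|v|\leq1$, such that $v(g)$ is the unit vector in the direction of $\delta_{\rho(g)}^{-1}g$ when $\rho(g)\geq1$. Applying \eqref{eq:rescaled} with $R=\rho(g)$ gives
\begin{equation}
\label{eq:slow}
|v(hg)-v(g)|+|Yv(g)|\leq C_{h,Y}(1+\rho(g))^{-1}\qquad(h\in G,\ Y\in\g).
\end{equation}
We regard $v$ as a vector field by left translation. By \eqref{eq:slow}, Clifford multiplication $\sigma$ by $v$ defines a class $\beta\in KK^{G\rtimes H}(\C,C_\tau(G))$, where $C_\tau(G)$ is Kasparov's Clifford algebra. The field $v$ is $H$-equivariantly homotopic to the radial field, so $\beta$ restricts to the Bott class for $H$. Let $\alpha$ be the Dirac element. For an amenable almost connected group, restriction of $KK(\C,\C)$ to a maximal compact subgroup is an isomorphism \cite[\S5]{Kasparov}. Hence $\beta\otimes\alpha=1$.

Every $\xi\in KK_i^\Gamma(\C,\C)$ therefore equals $\beta\otimes(\alpha\otimes\xi)$. The class $\alpha\otimes\xi$ is $\alpha$ twisted by $\Ind(\xi)\in K^i(\Gamma\backslash G)$. We represent the latter by a graded vector bundle on $\Gamma\backslash G\times\T^i$. Then $\alpha\otimes\xi$ is represented by a $\Gamma$-invariant Dirac type operator $D$ on $G\times\T^i$, carrying an extra Clifford generator if $i=1$. Since only the symbol matters, we may define $D$ using the connection on $G$ for which left invariant fields are parallel. Then $D\sigma+\sigma D$ is a bundle endomorphism, and by \eqref{eq:slow} it vanishes at infinity.

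Put $S=\chi(D)$ and $T=(1-S^2)^{1/2}$. The operator $T$ is locally compact. By Rellich's theorem and the usual resolvent integral \cite{BJ}, the operators $S\sigma+\sigma S$ and $[T,\sigma]$ are compact. Define
\[ F=S+\tfrac12(T\sigma+\sigma T). \]
Modulo compact operators,
\[ F^2-1=T^2(\sigma^2-1)=0,\qquad F\sigma+\sigma F=2\sigma T\sigma\geq0 . \]
Moreover $F-S$ is locally compact. By the Connes--Skandalis criterion \cite{CS}, $F$ represents $\beta\otimes(\alpha\otimes\xi)=\xi$.

By ellipticity and cocompactness, $T$ maps $L^2$ boundedly into $L^\infty$. So the map $a\mapsto aT$ takes square integrable endomorphisms boundedly to Hilbert--Schmidt operators. It also takes bounded endomorphisms to bounded operators, and by interpolation it takes $L^p$ to $\LL^p$ for $p\geq2$. Now $S$ and $T$ commute with $\Gamma$, while $\gamma\sigma\gamma^{-1}-\sigma$ is in $L^p$ for $p>Q$ by \eqref{eq:slow}. Hence $F_\gamma-F\in\LL^p$, and Lemma \ref{lem:normalise} completes the proof.
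\end{proof}

\subsection{Exponential growth}

\begin{prop}
\label{prop:exp}
Let $\Gamma$ be a lattice of exponential growth in a simply connected solvable Lie group $G$ of dimension $n$. Every nonzero $x\in H^n(\Gamma;\R)$ has $\gr(x)=\infty$.
\end{prop}

\begin{proof}
The exponential radical of $G$ is a nontrivial, connected, normal, nilpotent subgroup, and each $Y$ in its Lie algebra satisfies $\dist(1,\exp Y)\leq C\log(2+|Y|)$ \cite{Osin}. Let $\mathfrak{z}\neq0$ be the centre of that Lie algebra. It is an abelian ideal of $\g$.

Fix smooth compactly supported probability densities $\mu$ on $G$ and $\nu$ on $\mathfrak{z}$. For $t\geq2$, let $\mu_t$ be the law of $g\exp(tZ)$, where $g$ and $Z$ are independent with laws $\mu$ and $\nu$. It is supported in a ball of radius $C\log t$. Since $\mu_t$ is an average of right translates of $\mu$, we have $\|Y^r\mu_t\|_{L^1}\leq C$ for each $Y\in\g$. For $Y\in\mathfrak{z}$, the identity
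\[ \exp(uY)\,g\exp(tZ)=g\exp\bigl(t(Z+ut^{-1}\Ad(g^{-1})Y)\bigr) \]
gives the better bound $\|Y^r\mu_t\|_{L^1}\leq C/t$.

Let $c$ be a cocycle representing $x$. We apply Lemma \ref{lem:smooth} to a basis of $\g$ containing an element of $\mathfrak{z}$ and obtain
\[ 0<|\langle x,[\Gamma\backslash G]\rangle|\leq C\,M_c(C\log t)/t . \]
So $M_c$ grows at least exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Proposition \ref{prop:upper} shows that (3) implies (1). Some ordinary module has a character which is nonzero in degree $n$, so (1) implies (2).

Condition (2) passes to subgroups of finite index. If $\Gamma$ were not virtually nilpotent, it would have exponential growth \cite{Wolf}. A subgroup of finite index is a lattice in a simply connected solvable Lie group \cite[Theorem 4.28]{Raghunathan}, so Proposition \ref{prop:exp} would contradict Theorem \ref{main1}(1). Hence $\Gamma$ has a nilpotent subgroup of finite index, and Theorem \ref{main2} gives $p>Q$.
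\end{proof}

\begin{example}
The dual Dirac class of a noncyclic nilpotent lattice has a character which is nonzero in top degree. It is shown in \cite{FGM} that a $p$-summable spectral triple of order $m$ has an $mp$-summable bounded transform. Any such triple over $\C\Gamma$ in the dual Dirac class must therefore satisfy $mp>Q$.

For instance, let $A\in SL(d,\Z)$ be unipotent with Jordan blocks of sizes $d_1,\ldots,d_l$. Then $C(\T^d)\rtimes_A\Z$ is the $C^*$-algebra of a nilpotent group with
\[ Q=1+\sum_{j=1}^l\frac{d_j(d_j+1)}2 . \]
For the shear of $\T^2$ considered in \cite{FGM}, the critical exponent of the dual Dirac class is $4$, although its character has degree $3$.
\end{example}

\section{Heisenberg groups over number fields}
\label{sec:arithmetic}

Let $\Bbbk$ be a number field of degree $d\geq3$ with ring of integers $\OO$. Let $\Gamma=\OO^3$ with the product
\[ (a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab'). \]
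We write $\mathsf{x}(a)$, $\mathsf{y}(b)$ and $\mathsf{z}(c)$ for the elements of the three coordinate subgroups. The group $\Gamma$ is a lattice in the Heisenberg group over $\Bbbk_\R=\Bbbk\otimes\R$. Write $\Tr:\Bbbk_\R\to\R$ for the trace. The form
\[ \omega=\Tr\bigl(\rd a\wedge(\rd c-a\,\rd b)\bigr) \]
is left invariant, closed and rational, and it lies in $W_3$.

Choose primitive $a_0,c_0\in\OO$ with $\Tr(a_0c_0)\neq0$. Then $\omega$ is nonzero on the subgroup $\Z^2$ generated by $\mathsf{x}(a_0)$ and $\mathsf{z}(c_0)$. Two-forms in $W_2$ vanish there, so $\wt(\omega)=3$. By the index theorem, a module whose character is a nonzero multiple of $\omega$ pairs nontrivially with the Bott class of this copy of $\Z^2$. Theorem \ref{main4} thus follows from the next result.

\begin{thm}
\label{thm:arith}
If an ordinary even $p$-summable module over $\C\Gamma$ pairs nontrivially with the Bott class of $\langle\mathsf{x}(a_0),\mathsf{z}(c_0)\rangle$, then $p\geq d$.
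\end{thm}

The proof borrows the division into major and minor arcs from the circle method. We first move the Bott class onto the minor arcs. We then show that an almost invariant operator which is not small there has many large singular values.

\subsection{Moving the Bott class to the minor arcs}

Let $|\cdot|$ be the maximum of the archimedean absolute values on $\Bbbk_\R$, and let $\OO^\vee$ be the lattice dual to $\OO$ under the trace form. The Pontryagin dual of $\OO$ is the torus $\widehat{\OO}=\Bbbk_\R/\OO^\vee$. The elements $\mathsf{x}(a)$ and $\mathsf{z}(c)$ generate a copy of $C(\widehat{\OO}\times\widehat{\OO})$ in $C^*(\Gamma)$, whose points we write as $(u,\theta)$. Up to the sign of $b$, conjugation by $\mathsf{y}(b)$ acts by $(u,\theta)\mapsto(u+b\theta,\theta)$.

Fix $\eta>0$ such that all nonzero elements of $\OO^\vee$ have norm greater than $4\eta^2$. For large $r$, define the \emph{minor arcs} by
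\[ \mathfrak{m}=\{\theta\in\widehat{\OO}:\dist(q\theta,0)>\eta/r\text{ for all }q\in\OO\text{ with }0<|q|\leq\eta r\}. \]

\begin{lemma}
\label{lem:bott}
The Bott class can be written as $[e]-[e_0]$, where $e_0$ is a constant projection and $e$ is a matrix-valued projection on $\widehat{\OO}\times\widehat{\OO}$ such that
\begin{enumerate}
\item $e(u,\theta)=e_0$ for $\theta\notin\mathfrak{m}$; and
\item in operator norm, $e$ is $C$-Lipschitz in $u$ and $Cr^2$-Lipschitz in $\theta$, with $C$ independent of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa\in\Bbbk$, let $\mathfrak{M}_\kappa(t)$ be the set of $\theta\in\Bbbk_\R$ such that $|q\theta-a|\leq t/r$ for some $q\in\OO$ and $a\in\OO^\vee$ with $0<|q|\leq\eta r$ and $a/q=\kappa$. The sets $\mathfrak{M}_\kappa(\eta)$ cover the preimage of the complement of $\mathfrak{m}$, and $\mathfrak{M}_\kappa(2\eta)$ contains the $r^{-2}$-neighbourhood of $\mathfrak{M}_\kappa(\eta)$. The sets $\mathfrak{M}_\kappa(2\eta)$ are pairwise disjoint. Indeed, a common point gives
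\[ |qa'-q'a|=|q'(q\theta-a)-q(q'\theta-a')|\leq4\eta^2, \]
so $qa'=q'a$. For fixed $r$, the sets $\mathfrak{M}_\kappa(2\eta)-\kappa$ are uniformly bounded.

Put $\ell(\theta)=\Tr(c_0\theta)$ and choose $\lambda\in\OO^\vee$ with $\ell(\lambda)=1$. Consider the function on $\Bbbk_\R$ which equals $1_{\ell(\kappa)>0}$ on each $\mathfrak{M}_\kappa(2\eta)$ and $1_{\ell(\theta)>0}$ elsewhere. Let $\psi$ be its mollification at scale $r^{-2}$. Then $\psi$ is $Cr^2$-Lipschitz and invariant under $\OO^\vee\cap\ker\ell$. It equals $0$ or $1$ on each $\mathfrak{M}_\kappa(\eta)$, it is $0$ for $\ell\ll0$, and it is $1$ for $\ell\gg0$.

Let $(\mathsf e_k)$ be the standard basis of $\ell^2(\Z)$. For $4t=k+t_0$ with $k\in\Z$ and $0\leq t_0<1$, let $P(t)$ be the projection onto $\cos(\pi t_0/2)\mathsf e_k+\sin(\pi t_0/2)\mathsf e_{k+1}$. The path $P$ is Lipschitz, and $P(t)P(t')=0$ for $|t-t'|\geq1/2$. Define
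\[ W(\theta)=1+\sum_{k\in\Z}\bigl(e^{2\pi i\psi(\theta+k\lambda)}-1\bigr)P(\ell(\theta)+k). \]
This is an $\OO^\vee$-periodic unitary with values in a finite matrix algebra, and it equals $1$ outside $\mathfrak{m}$. It is $Cr^2$-Lipschitz because, at nearby points, the terms with different $k$ are orthogonal. Deform $\psi$ linearly to a function of $\ell$ alone. This deforms $W$ to the pullback along $\ell:\widehat{\OO}\to\R/\Z$ of a loop of winding number one. Hence $[W]=[\mathsf{z}(c_0)]$ in $K^1(\widehat{\OO})$.

Finally, let $O_t$ be the rotation of $\C^2$ through the angle $\pi t/2$, and put
\[ Z_t=O_t\begin{pmatrix}W&0\\0&1\end{pmatrix}O_t^{-1}\begin{pmatrix}W^*&0\\0&1\end{pmatrix},\qquad e_0=\begin{pmatrix}1&0\\0&0\end{pmatrix}. \]
The loop $(Z_te_0Z_t^*)_{0\leq t\leq1}$ represents the suspension of $[W]$. Substituting $t=\Tr(a_0u)$ modulo $1$ gives the required projection $e$.
\end{proof}

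\subsection{Counting singular values}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
We may assume that $p\geq2$ and $\|F\|\leq1$. Put $R=Ar$, where $A$ is a large constant. The constants $C$ and $\delta$ below are independent of $A$ and $r$.

\emph{Step 1: averaging.} Choose a nonzero Schwartz function $h\geq0$ on $\Bbbk_\R$ whose Fourier transform is supported in the unit ball. Let $\nu_t$ be the probability measure on $\OO$ proportional to $h(\cdot/t)$. For large $t$, its first moment is $O(t)$, and translation by $a$ changes it by at most $C|a|/t$ in total variation. By Poisson summation, its Fourier transform is supported in the ball of radius $1/t$ in $\widehat{\OO}$.

Let $F'$ be the average of $F_\gamma$ over $\gamma=\mathsf{z}(c)\mathsf{x}(a)\mathsf{y}(b)$, where $a,b,c$ are independent with laws $\nu_R,\nu_R,\nu_{R^2}$. Put $T=1-F'^2$. The mean of $|\gamma|$ is $O(R)$, so $F'-F\in\LL^p$ and
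\begin{equation}
\label{eq:Tp}
\|T\|_p\leq CR .
\end{equation}
Since $\mathsf{y}(b')\gamma=\mathsf{z}(c-ab')\mathsf{x}(a)\mathsf{y}(b+b')$, the total variation bounds give
\begin{equation}
\label{eq:Ty}
\|[T,\pi(\mathsf{y}(b'))]\|\leq C|b'|/R .
\end{equation}

For the spectral measure on $\widehat{\OO}\times\widehat{\OO}$, the operator $F'$ has propagation at most $1/R$ in $u$ and at most $1/R^2$ in $\theta$. Cut the torus into boxes of about these side lengths. Each box interacts with boundedly many others, and on these $e$ is nearly constant. Lemma \ref{lem:bott}(2) therefore gives
\begin{equation}
\label{eq:Fe}
\|[F',e]\|\leq C(R^{-1}+A^{-2}).
\end{equation}

\emph{Step 2: $T$ is not small on the minor arcs.} Put $F''=eF'e+(1-e)F'(1-e)$. In the notation of \eqref{eq:index}, the operators
\[ f_0+(f(F'')-f_0)e\qquad\text{and}\qquad f_0+(f(F')-f_0)e_0 \]
are projections. Their indices relative to $f_0$ are the pairings of $F$ with $e$ and with $e_0$. These differ by hypothesis, so the two projections are at distance one.

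On the other hand, $\|f(F'')-f(F')\|\leq C\|[F',e]\|$. Furthermore $f(F')-f_0=\varepsilon h_1(F')T$ for a fixed bounded function $h_1$, and $e-e_0=1_{\mathfrak{m}}(e-e_0)$. Hence
\[ 1\leq C\|[F',e]\|+C\|T1_{\mathfrak{m}}\| . \]
By \eqref{eq:Fe}, the norm $\|T1_{\mathfrak{m}}\|$ is bounded below for large $A$ and $r$.

Cut the $u$-torus into boxes $B$ of side about $1/R$. The operator $T$ has propagation at most $2/R$ in $u$, so $\|T1_{\mathfrak{m}}\|\leq C\max_B\|T1_{B\times\mathfrak{m}}\|$. We obtain a constant $\delta>0$, a box $B$, and a unit vector $\xi$ spectrally supported in $B\times\mathfrak{m}$ with $\|T\xi\|\geq2\delta$.

\emph{Step 3: translating.} For $b\in\OO$ with $|b|\leq\eta r/2$, put $\xi_b=\pi(\mathsf{y}(b))\xi$. Up to the sign of $b$, this vector is spectrally supported in
\[ \{(u,\theta):\theta\in\mathfrak{m},\ u\in B+b\theta\}. \]
For large $A$ we have $\diam B<\eta/r$. By the definition of $\mathfrak{m}$, these sets are then pairwise disjoint, so the $\xi_b$ are orthonormal. By \eqref{eq:Ty}, we also have $\|T\xi_b\|\geq2\delta-C/A\geq\delta$ for large $A$.

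Fix such an $A$. There are at least $r^d/C$ vectors $\xi_b$. Since $p\geq2$, the estimate \eqref{eq:Tp} gives
\[ \delta^pr^d/C\leq\sum_b\|T\xi_b\|^p\leq\|T\|_p^p\leq(CAr)^p . \]
Letting $r\to\infty$ shows that $p\geq d$.
\end{proof}

\begin{remark}
The obstruction depends on the lattice. Over $\Z$, the Heisenberg group acts on its quotient by the subgroup $\mathsf{y}(\Z)$, which is $\Z^2$ with coordinates of weights $1$ and $2$. The phase of the corresponding homogeneous vector field gives, as in \eqref{eq:slow}, an ordinary module which is $p$-summable for all $p>3$ and pairs to $\pm1$ with the Bott class. If $\Bbbk$ is totally real, then $\Gamma$ and the $d$th power of the integer Heisenberg group are lattices in the same Lie group. They have the same critical exponents for Breuer--Fredholm modules by Theorem \ref{main2}. For $d\geq4$, the Bott classes of pairs $(\mathsf x,\mathsf z)$ in a common factor are detected just above $p=3$ by ordinary modules for the product lattice, while the Bott class of Theorem \ref{thm:arith} is not.
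\end{remark}

\appendix

\section{The Chern character with bounded real coefficients}

\begin{thm}
\label{thm:chern}
For every finite-dimensional simplicial complex $X$, the map
\[ \ch:K_i(\CC(X;\RR))\to H^{[i]}_\infty(X) \]
is an isomorphism.
\end{thm}

\begin{proof}
The algebra $\CC(X;\RR)$ consists of all bounded functions $X\to\RR$ whose restrictions to the simplices are uniformly equicontinuous. Indeed, the Bernstein polynomials of such a function agree on common faces, lie in $\CC^\infty(X;\RR)$, and converge uniformly.

Let $X^k$ be the $k$-skeleton and $\Sigma_k$ the set of $k$-simplices. Functions on $X^{k-1}$ extend to $X^k$ by coning off to zero at the barycentres. We thus have an exact sequence
\[ 0\to C_0(\R^k)\otimes\ell^\infty(\Sigma_k;\RR)\to\CC(X^k;\RR)\to\CC(X^{k-1};\RR)\to0 . \]
There is likewise a long exact sequence for $H^*_\infty$, in which the relative group is $\ell^\infty(\Sigma_k;\R)$, placed in degree $k$. As in the classical case, $\ch$ is natural and commutes with suspension up to sign. Attaching a cone to $X^{k-1}$ gives another finite-dimensional complex, so the usual mapping cone argument shows that $\ch$ maps the first long exact sequence to the second.

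The algebra $\ell^\infty(\Sigma_k;\RR)$ is a von Neumann algebra of type II$_1$ with centre $\ell^\infty(\Sigma_k)$. Its $K_1$-group vanishes, and the centre-valued trace identifies its $K_0$-group with $\ell^\infty(\Sigma_k;\R)$. The Chern character of the Bott class of $\R^k$ has integral $\pm1$, so $\ch$ is an isomorphism on the relative groups. The theorem follows from the five lemma, by induction on $k$.
\end{proof}

\end{document}
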